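\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4}
\usepackage[all]{xy}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\KK{{\mathbb K}}
\newcommand{\ccO}{{\mathcal O}}
\newcommand{\ccN}{{\mathcal N}}
\newcommand{\gotg}{\mathfrak{g}}
\newcommand{\LinSyst}{{\langle D\rangle}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
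\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\title{Duality on singular contact varieties\\ and on varieties with quasi-lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buczy\'nski showed that broken lines on a contact Fano manifold sweep out a self-dual system of divisors, governed by a symmetric or skew-symmetric bilinear form. We extend this duality to normal projective varieties whose smooth locus contains a quasi-line. Neither a contact structure nor a condition on the Picard group is needed, and the only exceptions are finite quotients of projective space. When the divisors are counted with their natural multiplicities, the form is always symmetric. On a singular contact Fano variety the two dual maps are regular on the whole smooth locus, and this is optimal. A variant without exceptions holds for twistor spaces of positive quaternion-K\"ahler orbifolds.
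\end{abstract}

{\footnotesize
\noindent\textbf{keywords:} contact variety, Fano variety, quasi-line, twistor conic, symplectic singularity, Killing form;

\noindent\textbf{AMS Mathematical Subject Classification 2020:} Primary: 14J45; Secondary: 14M22, 14J42, 53C26.}

\section{Introduction}

The subject of this article is a duality first observed on contact Fano manifolds. Let $X$ be such a manifold, with $\Pic X$ generated by the contact line bundle $L$. Buczy\'nski \cite{Buc} proved that the points which can be reached from $x\in X$ along at most two lines form a divisor $D_x$. He also proved that a non-degenerate bilinear form, symmetric or skew-symmetric, identifies the map $x\mapsto D_x$ with the map given by the linear system of all the $D_x$. On the adjoint variety of a simple Lie algebra this form is the Killing form.

It is now known that every contact Fano manifold is an adjoint variety, by the work of OpenAI \cite{OpenAI} and of Hu, Liu and Wan \cite{HLW1,HLW2}; see also the account of Fu \cite{Fu}. This determines the duality completely in its original setting. The classification does not extend to singular varieties. Every non-zero nilpotent orbit gives a contact Fano variety in the sense of \'Smiech \cite{Smi}, and there are many inhomogeneous contact Fano orbifolds \cite{BGM}. We show that the duality does extend to these spaces, and also to many varieties with no contact structure.

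The curves we use are \emph{quasi-lines} \cite{BBI}. On a variety $X$ of dimension $m$ these are the maps $f\colon\PP^1\to X_\reg$ with
\[
 f^*TX\simeq\ccO(2)\oplus\ccO(1)^{m-1}.
\]
Finitely many deformations of a quasi-line pass through two general points. Let $D\subset X\times X$ be the set of pairs $(x,y)$ for which one of these curves breaks between $x$ and $y$, and let $D_x$ be its fibre over $x$. The set $D$ is defined precisely in \S\ref{sec-loci}. In \S\ref{sec-symmetry} we give its components multiplicities, which count the broken curves weighted by the order of their nodes.

\begin{thm}\label{thm-main}
Let $X$ be a normal projective variety of dimension $m\ge2$ whose smooth locus contains a quasi-line. Assume that $X$ is not a quotient of $\PP^m$ by a finite group. Then $D$ is non-empty and of pure codimension $1$. Let $\LinSyst$ be the linear system spanned by the divisors $D_x$, let $\phi$ be the rational map which it defines, and let $\psi$ be the rational map $x\mapsto D_x$. Then:
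\begin{enumerate}
\item\label{it-reg} $\phi$ and $\psi$ are regular at every smooth point $x$ with $D_x\ne X$. If $X$ is a contact Fano variety, this holds at all smooth points.
\item\label{it-B} There is a non-degenerate bilinear form $B$ on $\LinSyst$, unique up to scalar, for which the following diagram commutes:
\[
\xymatrix@C2pc@R1.2pc{ & X\ar@{-->}[dl]_{\phi}\ar@{-->}[dr]^{\psi} & \\
\PP\LinSyst^*\ar[rr]^{\simeq}_{B} && \PP\LinSyst.}
\]
\item\label{it-sym} $B$ is symmetric.
\item\label{it-deg} Suppose the quasi-line has degree $2$ with respect to an ample line bundle $L$, and $d$ of its deformations pass through two general points. Then every point of $D_x$ is joined to $x$ by at most two lines, and the class of $D_x-dL$ is divisible by $2$. If moreover $X$ is smooth and $\Pic X=\ZZ L$, then $D_x\in|kL|$ with $k\ge d$, and $k=1$ implies that $\Aut X$ has a dense orbit.
\item\label{it-adj} If $X$ is the adjoint variety of a simple Lie algebra $\gotg$ not of type $C$, and the quasi-lines are its twistor conics, then $\LinSyst=\gotg$ and $B$ is the Killing form.
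\end{enumerate}
\end{thm}

On a contact Fano variety every quasi-line has degree $2$ by adjunction, so there $D_x$ consists of broken lines, as in \cite{Buc}. The maps need not be regular at singular points (Example~\ref{ex-join}).

For contact orbifolds it is convenient to work with the affine cone. Following Wi\'sniewski \cite{Wis}, we add to $D$ the pairs joined by conics tangent to the contact distribution. This removes all the exceptions. The terms used below are defined in \S\ref{sec-prelim} and \S\ref{sec-contact}.

\begin{thm}\label{thm-orbifold}
Let $Y$ be a symplectic cone of dimension at least $4$ which admits a balanced map, and let $X=(Y\setminus0)/\CC^*$. There are a reduced symmetric divisor $D^+\subset X\times X$ containing the diagonal, and a set $X^\circ\subset X_\reg$ containing a dense open subset, such that:
\begin{enumerate}
\item a general pair in any component of $D^+$ is joined by a contact conic or by at most two lines;
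\item the maps $\phi$ and $\psi$ associated with $D^+$ are regular on $X^\circ$ and contract no complete curve contained in $X^\circ$;
\item they are identified by a non-degenerate form, which is symmetric or skew-symmetric.
\end{enumerate}
If $Y$ is the cone over a contact Fano variety, then $X^\circ=X_\reg$.
\end{thm}

Quasi-lines exist on all contact Fano manifolds \cite[\S4]{Fu}. Balanced maps exist whenever $Y_\reg$ is a hyperk\"ahler cone on which the infinitesimal $Sp(1)$-action integrates: they are the twistor lines \cite{Sal}. This covers compact positive quaternion-K\"ahler orbifolds and all nilpotent orbits \cite{Swa}. Odaka \cite{Oda} has shown that every symplectic singularity is a hyperk\"ahler cone. The integrability is proved under additional hypotheses in \cite[Thm~6.16]{NO} and conjectured there in general.

Two natural goals are not reached here. We do not prove that every singular contact Fano variety contains a quasi-line. Nor do we prove the singular analogue of the LeBrun--Salamon conjecture, which would say that all these varieties come from nilpotent orbits and their covers.

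Several ingredients are borrowed. Twistor conics and their two-point evaluation were introduced in \cite{Wis}, and the square of the function $c$ of \S\ref{sec-contact} is the contraction with the contact form of the two-point tensor of \cite{OpenAI,HLW1}. Degenerations of quasi-lines on manifolds were studied by Bonavero and H\"oring \cite{BH}. Theorem~\ref{thm-empty} is in the spirit of the characterisation of quotients of $\PP^m$ by unsplit families in \cite{CMSB}. Our proof of it adapts Hwang's method of descending vector fields \cite{Hwa}.

In \S\ref{sec-prelim} we lift quasi-lines to the affine cone. In \S\ref{sec-loci} we show that $D$ is a divisor and determine when it is empty. In \S\ref{sec-duality} we construct $B$, prove its symmetry and bound the degree. In \S\ref{sec-contact} we bring in the contact form and complete the proofs of both theorems. Examples are in \S\ref{sec-examples}.

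\section{Preliminaries}\label{sec-prelim}

We work over $\CC$.

\begin{notation}
Throughout, $A=\bigoplus_{k\ge0}A_k$ is a finitely generated normal graded domain with $A_0=\CC$. We set $Y=\Spec A$ and $X=\Proj A$, and assume $\dim X=m\ge2$. The action of $\tau\in\CC^*$ on $Y$ is written $y\mapsto\tau\cdot y$, and the image of $y\neq0$ in $X$ is $[y]$. We fix homogeneous generators $f_i$ of $A$, of degrees $k_i>0$.
\end{notation}

\subsection{Balanced maps}

An equivariant map $\gamma\colon\CC^2\to Y$ is given by binary forms
\begin{equation}\label{eq-coeff}
 f_i(\gamma(s,t))=\sum_{j=0}^{k_i}a_{ij}\,s^{k_i-j}t^j .
\end{equation}
These maps form an affine scheme with coordinates $a_{ij}$, on which $GL_2$ acts. If $\gamma$ sends $\CC^2\setminus0$ into $Y_\reg\setminus0$, then $\gamma^*TY$ descends to a vector bundle $E_\gamma$ on $\PP^1$. We call $\gamma$ \emph{balanced} if $E_\gamma\simeq\ccO(1)^{m+1}$. This is an open condition.

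At a balanced map we have $H^1(E_\gamma)=0$ and $H^0(E_\gamma(-2))=0$. So the scheme is smooth there, of dimension $2m+2$, and both maps
\begin{equation}\label{eq-etale}
 \ev\colon\gamma\mapsto\bigl(\gamma(1,0),\gamma(0,1)\bigr)\in Y\times Y,
 \qquad
 w\colon\gamma\mapsto\partial_s\gamma(0,1)\in TY
\end{equation}
are \'etale there.

\begin{notation}
We assume that a balanced map exists and let $\ccN$ be the reduced irreducible component containing it. Thus $\ccN$ is a $GL_2$-invariant affine variety, and $\ev\colon\ccN\to Y\times Y$ is dominant and generically finite. The diagonal torus of $GL_2$ is denoted by $T$.
\end{notation}

Now let $X$ be as in Theorem~\ref{thm-main}, with a quasi-line $f$. Fix an ample line bundle $L$, put $r=\deg f^*L$, and take $A=\bigoplus H^0(X,L^k)$ with $H^0(X,L^k)$ in degree $rk$. We call this the \emph{polarised case}. Here $f$ lifts to an equivariant map $\gamma$. The bundle $E_\gamma$ is an extension of the normal bundle $\ccO(1)^{m-1}$ by the image $\ccO(1)^2$ of $\ud\gamma$, so $\gamma$ is balanced.

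\subsection{Arcs}

An \emph{arc} is a non-constant morphism $a\colon\CC\to Y$. Its \emph{degree} is
\[
 \delta=\max_i\ \deg(f_i\circ a)/k_i>0 .
\]
Its \emph{end} is the point $h\in Y\setminus0$ at which $f\in A_k$ takes the value of the coefficient of $t^{k\delta}$ in $f\circ a$. This coefficient is zero if $k\delta\notin\ZZ$. By a \emph{line} we mean a curve in $X$ which is the closure of the image of an arc of degree $\frac12$.

\begin{lemma}\label{lem-arc}
In the polarised case $r\delta$ is an integer for every arc. If $r=2$, a line is a rational curve of $L$-degree $1$.
\end{lemma}
\begin{proof}
For large $k$ both $L^k$ and $L^{k+1}$ have sections which do not vanish at $[h]$. Hence $rk\delta$ and $r(k+1)\delta$ are integers. The arc sends $H^0(L^k)$ to polynomials of degree at most $kr\delta$, so the induced map $\PP^1\to X$ has degree at most $r\delta$.
\end{proof}

\section{Loci swept out by broken curves}\label{sec-loci}

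\begin{defin}
Let $\hat D\subset Y\times Y$ be the set of points over no neighbourhood of which $\ev\colon\ccN\to Y\times Y$ is finite. It is invariant under $T$ and under the exchange of factors. Let $D\subset X\times X$ be the corresponding closed set.
\end{defin}

\begin{prop}\label{prop-pure}
Every irreducible component of $D$ has codimension $1$.
\end{prop}
\begin{proof}
The map $\ev$ is finite near $p$ if and only if all the $a_{ij}$ are integral over the local ring of $p$. This ring is normal. So the condition says that the characteristic polynomials of the $a_{ij}$, taken in the field extension $\CC(Y\times Y)\subset\CC(\ccN)$, have coefficients regular at $p$. Thus $\hat D$ is a finite union of polar sets of rational functions on a normal variety.
\end{proof}

Compare Jelonek's theorem on the non-properness set of a polynomial map \cite{Jel}.

\subsection{Breaking}

Let $\KK$ be the field of Puiseux series in $\varepsilon$, with its valuation $v$. A point $\gamma\in\ccN(\KK)$ is \emph{bounded} if all $v(a_{ij})\ge0$. Compactify $\ccN$ over $Y\times Y$. Since $\ev$ is affine, $\hat D$ is the image of the boundary. Hence $(x,y)\in\hat D$ if and only if there is an unbounded $\gamma$ with $\ev(\gamma)\to(x,y)$ as $\varepsilon\to0$.

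Suppose that $\ev(\gamma)\to(x,y)$ with $x,y\neq0$. The lower convex hull of the points $\bigl(j/k_i,\,v(a_{ij})/k_i\bigr)$ is the graph of a convex function on $[0,1]$ which vanishes at $0$ and at $1$. Let $-\lambda_1$ be its first slope and $\lambda_2$ its last slope. Both are zero if $\gamma$ is bounded, and both $\lambda_i$ are positive otherwise. In either case the following limits exist:
\begin{equation}\label{eq-arcs}
 a_1(t)=\lim_{\varepsilon\to0}\gamma(1,\varepsilon^{\lambda_1}t),\qquad
 a_2(s)=\lim_{\varepsilon\to0}\gamma(\varepsilon^{\lambda_2}s,1).
\end{equation}

\begin{lemma}\label{lem-break}
Suppose $\gamma$ is unbounded. Then $a_1$ and $a_2$ are arcs with $a_1(0)=x$ and $a_2(0)=y$, and $a_1(\CC)\times a_2(\CC)\subset\hat D$. Their degrees satisfy $\delta_1+\delta_2\le1$. If $\delta_1=\delta_2=\frac12$, then $\lambda_1=\lambda_2$ and the two arcs have the same end. This always happens in the polarised case with $r=2$.
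\end{lemma}
\begin{proof}
The coefficient $a_{ij}$ survives in $a_1$ exactly when its point lies on the first edge of the hull. So this edge lies over $[0,\delta_1]$. Likewise the last edge lies over $[1-\delta_2,1]$. The two edges are distinct, whence the inequality.

If both degrees are $\frac12$, the edges meet over $\frac12$ and so $\lambda_1=\lambda_2$. Both ends then have the coordinates $\lim\varepsilon^{\lambda_1k_i/2}a_{i,k_i/2}$. The last claim follows from Lemma~\ref{lem-arc}.

Finally, for $s_0,t_0\in\CC$ compose $\gamma$ with the matrix whose columns are $(1,\varepsilon^{\lambda_1}t_0)$ and $(\varepsilon^{\lambda_2}s_0,1)$. This matrix tends to the identity, so the result is still unbounded. Its evaluation tends to $(a_1(t_0),a_2(s_0))$.
\end{proof}

\subsection{Families which do not break}

\begin{thm}\label{thm-empty}
If $D=\emptyset$, then $Y\simeq\CC^{m+1}/\Gamma$ as a cone, for a finite linear group $\Gamma$. In particular $X\simeq\PP^m/\Gamma$.
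\end{thm}
\begin{proof}
As $\hat D$ has pure codimension $1$, it is empty too. So $\ev$ is finite and surjective.

First we show that a general $\gamma\in\ccN$ meets any given $\CC^*$-invariant prime divisor $R\subset Y$ away from $0$. Take a component of $\ev^{-1}(Y\times R)$ which dominates $Y\times R$. It is a divisor in $\ccN$. It is not $GL_2$-invariant, since its general member has $\gamma(1,0)\notin R$. Hence its $GL_2$-translates are dense in $\ccN$, as required.

Fix a balanced $\gamma_0\in\ccN$. Consider the maps $\gamma\in\ccN$ with $\gamma(1,0)=\gamma_0(1,0)$, and take the component through $\gamma_0$. It is finite and surjective over $Y$ via $\gamma\mapsto\gamma(0,1)$. Its image under $w$ is a subvariety $S\subset TY_\reg$, finite over $Y_\reg$ of some degree $e$. Rescaling $t$ shows that $S$ is an $e$-valued vector field of degree $-1$. By normality its unordered $e$ values form a regular section of the $e$-th fibrewise symmetric product of $TY_\reg$.

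Along a balanced $\gamma$, vector fields of degree $-1$ are sections of the trivial bundle $E_\gamma(-1)$. So $S$ induces a morphism from $\PP^1$ to the affine variety $\operatorname{Sym}^e(\CC^{m+1})$, which is constant. In particular the number of distinct values of $S$ is constant on $\gamma(\CC^2\setminus0)$. Therefore a general $\gamma$ misses the locus where two values coincide. By the previous paragraph but one, this locus contains no divisor. Thus $S\to Y_\reg$ is \'etale in codimension $1$.

By \eqref{eq-etale} we can choose $m+1$ balanced maps whose images under $w$ form a basis of one tangent space. Let $Y'\to Y$ be a normal Galois cover, \'etale in codimension $1$, on which the corresponding branches become vector fields $\xi_0,\dots,\xi_m$. It is constructed from a component of a fibre product of the varieties $S$, so the $\CC^*$-action lifts to it. The ring of $Y'$ is graded in non-negative degrees. The $\xi_i$ are derivations of degree $-1$ of this ring, and they are generically independent.

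By purity $Y'$ is \'etale over $Y_\reg$. Since $\CC^2\setminus0$ is simply connected, balanced maps lift to $Y'$. Along such a lift $[\xi_i,\xi_j]$ is a section of $E_\gamma(-2)$, hence zero. So the $\xi_i$ commute. They are locally nilpotent, having negative degree, and therefore define an action of the additive group $\CC^{m+1}$ with an open orbit. Orbits of unipotent groups on affine varieties are closed, so $Y'\simeq\CC^{m+1}$. Taking the vertex as the origin, $\CC^*$ acts by scalars. The Galois group commutes with this action, so it is linear.
\end{proof}

\section{Duality}\label{sec-duality}

\subsection{Dual map}

The following lemma is the formal part of the argument of \cite[\S4]{Buc}, written in terms of tensors.

\begin{lemma}\label{lem-dual}
Let $D$ be any effective Weil divisor on $X\times X$ invariant under the exchange of factors. Then $\phi$ and $\psi$ are regular at all $x\in X_\reg$ with $D_x\ne X$. They are identified by a non-degenerate form $B$, unique up to scalar. This form is symmetric if the multiplicity of $D$ along the diagonal is even, and skew-symmetric if it is odd.
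\end{lemma}
\begin{proof}
A resolution $\tilde X$ of $X$ is rationally connected, so $\Pic(\tilde X\times\tilde X)=\Pic\tilde X\times\Pic\tilde X$. By this and the symmetry of $D$ we have $\ccO(D)\simeq M\boxtimes M$ on $X_\reg\times X_\reg$, for some line bundle $M$. An equation of $D$ is a tensor $\sigma\in V\otimes V$, where $V=H^0(X_\reg,M)$ is finite dimensional.

Invertible functions on $X_\reg\times X_\reg$ are constant, so $\sigma(y,x)=\pm\sigma(x,y)$. Comparing the terms of lowest order in $y-x$ gives the rule for the sign.

The space $\LinSyst$ is spanned by the sections $\sigma(x,\cdot)$, so it is the image of $\sigma\colon V^*\to V$. Hence $\sigma$ lies in $\LinSyst\otimes\LinSyst$ and defines an isomorphism $\LinSyst^*\to\LinSyst$. This isomorphism takes the evaluation at $x$ to $\sigma(x,\cdot)$, and both are non-zero when $D_x\ne X$. Let $B$ be the form given by its inverse. Uniqueness holds because the image of $\phi$ is irreducible and spans $\PP\LinSyst^*$.
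\end{proof}

\subsection{Symmetry}\label{sec-symmetry}

In the rest of \S\ref{sec-duality} we are in the polarised case. Let $\rho\colon W\to X_\reg\times X_\reg$ be the normalisation in the field $\CC(\ccN)^T$. Its degree $d$ is the number of curves of the family through two general points. Exchanging $s$ and $t$ gives an involution $\iota$ of $W$, which covers the exchange of factors. We write $\Nm$ for the norm along $\rho$.

Let $g$ be a rational function on $\ccN$ of $T$-weight $(p,q)$. For instance $a_{ij}$ has weight $(k_i-j,j)$. Then $g^r$ is a rational section of $\rho^*(L^p\boxtimes L^q)$. For a prime divisor $\Delta\subset W$ let $\ord_\Delta g$ be $1/r$ times the order of this section along $\Delta$.

Take a germ of a curve transverse to $\Delta$ at a general point, with parameter $\varepsilon$. Lift it to $\gamma\in\ccN(\KK)$, rescaled by $T(\KK)$ so that $\gamma(1,0)$ and $\gamma(0,1)$ have non-zero limits. Then $v(a_{ij})=\ord_\Delta a_{ij}$. We obtain numbers $\lambda_1(\Delta)$ and $\lambda_2(\Delta)$, and we call $\Delta$ \emph{broken} if they are positive. The components of $D$ are exactly the closures of the images of the broken divisors. Indeed, the $a_{ij}$ are integral at the generic point of a prime divisor downstairs precisely when they have no poles above it.

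For a non-zero rational $1$-form $\alpha$ on $X$ set
\[
 u_\alpha(\gamma)=\alpha\bigl(\partial_t[\gamma(1,t)]\big|_{t=0}\bigr),\qquad
 u'_\alpha(\gamma)=\alpha\bigl(\partial_s[\gamma(s,1)]\big|_{s=0}\bigr).
\]
These functions are non-zero by \eqref{eq-etale}. They have weights $(-1,1)$ and $(1,-1)$, and they are exchanged by $\iota$. We omit $\alpha$ when it is fixed.

\begin{lemma}\label{lem-integer}
If $\Delta$ is not broken, or if $r=2$, then $\lambda_1+\ord_\Delta u$ and $\lambda_2+\ord_\Delta u'$ are integers.
\end{lemma}
\begin{proof}
By symmetry it is enough to treat the first number. Suppose its denominator is $q>1$. The function $a_{ij}u^{-j}$ has weight $(k_i,0)$ and $r$ divides $k_i$, so its order is an integer. If $a_{ij}$ survives in the limit $a_1$ of \eqref{eq-arcs}, then $\ord_\Delta a_{ij}=-j\lambda_1$, and so $q$ divides $j$. Thus $a_1$ is a function of $t^q$.

If $\Delta$ is broken and $r=2$, this gives an arc of degree $1/(2q)$, contrary to Lemma~\ref{lem-arc}.

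If $\Delta$ is not broken, then $\lim\gamma$ is fixed by $\zeta=\operatorname{diag}(1,e^{2\pi i/q})$. So some component $F$ of the fixed locus $\ccN^\zeta$ dominates $\rho(\Delta)$. Being $T$-invariant, $F$ has dimension at least $2m+1$. Since $m\ge2$, a general $\gamma\in F$ induces a non-constant map to $X$, so its stabiliser in $GL_2$ is finite. Hence the $g\in GL_2$ with $\gamma\circ g\in\ccN^\zeta$ form finitely many cosets of $T$, the centraliser of $\zeta$. This gives $\dim(GL_2\cdot F)\ge2m+3>\dim\ccN$, a contradiction.
\end{proof}

\begin{defin}\label{def-mult}
We make $D$ a divisor by setting $D=\rho_*\sum_\Delta\mu(\Delta)\Delta$, where
\[
 \mu(\Delta)=\lceil\lambda_1+\ord_\Delta u\rceil+\lceil\lambda_2+\ord_\Delta u'\rceil-\ord_\Delta(uu').
\]
\end{defin}

The integer $\mu(\Delta)$ does not depend on $\alpha$, because the ratio of two choices of $u$ is a rational function on $W$. It is $\iota$-invariant and at least $\lambda_1+\lambda_2$. By Lemma~\ref{lem-integer} it vanishes unless $\Delta$ is broken. So the divisor $D$ is symmetric and has the correct support.

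\begin{rem}
The rounding only matters when one of the arcs is a multiple cover. For conics $\mu(\Delta)=\lambda_1+\lambda_2$. The coordinates on the two lines which vanish at the node have product $\varepsilon^{\lambda_1+\lambda_2}$, so $\mu(\Delta)$ is the order of the smoothing parameter of the node. Thus for conics $D$ is the push-forward of the boundary divisor of two-pointed conics with a node between the two points.
\end{rem}

\begin{prop}\label{prop-sym}
The form $B$ associated with $D$ is symmetric.
\end{prop}
\begin{proof}
Put $Z=\rho_*\sum\lceil\lambda_1+\ord_\Delta u\rceil\Delta$, and let $Z'$ be its image under the exchange of factors. The function $uu'$ is a rational function on $W$, and by definition
\[
 D=Z+Z'-\dv\Nm(uu').
\]
The divisors $Z$ and $Z'$ have equal multiplicities along the diagonal. The function $\Nm(uu')$ is invariant under the exchange of factors, which acts by $-1$ on the normal bundle of the diagonal. So its order along the diagonal is even. Now apply Lemma~\ref{lem-dual}.
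\end{proof}

\subsection{Degree}

The relations between divisors used above and in the next proof are forms of the relations of Lee and Pandharipande \cite{LP} on spaces of stable maps.

\begin{prop}\label{prop-degree}
Suppose $r=2$ and $D\ne\emptyset$. Then $D_x-dL$ is divisible by $2$ in the class group of $X$. If $X$ is smooth with $\Pic X=\ZZ L$ and $D_x\in|kL|$, then $k\ge d$. If in addition $k=1$, then $\Aut X$ has a dense orbit.
\end{prop}
\begin{proof}
Let $\sigma$ and $M$ be as in the proof of Lemma~\ref{lem-dual}. Then
\[
 Q(\alpha)=\sigma\cdot\Nm\bigl((u'_\alpha)^2\bigr)
\]
is a rational section of $(M\otimes L^d)\boxtimes(M\otimes L^{-d})$. By Lemmas~\ref{lem-break} and~\ref{lem-integer} we have $\mu=2\lambda_2$, and
\begin{equation}\label{eq-Q}
 \dv Q(\alpha)=2\,\rho_*\sum_\Delta(\lambda_2+\ord_\Delta u'_\alpha)\,\Delta
\end{equation}
is twice an integral divisor. Restricting to $\{x\}\times X$ for general $x$ proves the first claim.

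Now let $X$ be smooth with $\Pic X=\ZZ L$. Since the limit $a_2$ exists, $\varepsilon^{\lambda_2}u'_\alpha$ is bounded whenever $\alpha$ is regular at $[a_2(0)]$. So \eqref{eq-Q} is effective on $X\times U$ if $\alpha$ is regular on $U$. At a general pair $(x,y)$, the value $Q(\alpha)$ is a non-zero multiple of $\prod_i\alpha(w_i)^2$, where $w_1,\dots,w_d\in T_yX$ are tangent to the $d$ conics. Therefore $Q$ is a global section of
\[
 L^{k+d}\boxtimes\bigl(L^{k-d}\otimes\operatorname{Sym}^{2d}TX\bigr).
\]

As $D$ is a non-zero symmetric divisor, Lemma~\ref{lem-break} gives a line $l\colon\PP^1\to X$ through a general point $y$. It is free, of anticanonical degree $(m+1)/2\le m$, and $l^*TX$ has a summand of degree at least $2$. So $l^*TX$ has a trivial summand, and there is a nowhere vanishing $\beta\in H^0(l^*T^*X)$. Balanced maps are dense among the members of $\ccN$ ending over $y$, and $w$ is \'etale at them. Hence for general $x$ none of the $w_i$ lies in the kernel of $\beta$. Contracting $Q(x,\cdot)$ with $\beta^{2d}$ gives a non-zero section of $\ccO_{\PP^1}(k-d)$. Thus $k\ge d$.

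If $k=1$, then $d=1$ and $W=X\times X$. Fix $\alpha_0$. By \eqref{eq-Q} we have $Q(\alpha_0)=z^2$ for a rational section $z$ of $L\boxtimes\ccO$. The map $\alpha\mapsto z\,u'_\alpha/u'_{\alpha_0}$ is linear and its square is $Q$. So it is a global section of $L\boxtimes TX$. For each $x$ it gives a vector field tangent to the conics through $x$. By \eqref{eq-etale} these vector fields span the tangent space at a general point.
\end{proof}

\section{Contact varieties}\label{sec-contact}

We call $Y$ a \emph{symplectic cone} if it has klt singularities and $Y_\reg$ carries a symplectic form $\omega$ of weight $2$. Let $\theta$ be half the contraction of $\omega$ with the Euler field. Then $\ud\theta=\omega$, the weight of $\theta$ is $2$, and $\theta$ vanishes on the Euler field.

A \emph{contact Fano variety} \cite{Smi} is a projective variety $X$ of dimension $2n+1\ge3$ with rational singularities, together with an ample line bundle $L$ and an $L$-valued contact form on $X_\reg$. Then $-K_X=(n+1)L$, so $X$ has canonical singularities and the cone over it is klt. With the grading of the polarised case for $r=2$ it is a symplectic cone.

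In this section $Y$ is a symplectic cone. We use a theorem of Kebekus \cite[Thm~5.2]{Keb13}: reflexive differential forms can be pulled back along arbitrary morphisms of klt varieties, compatibly with composition. The pull-back is the usual one over the smooth locus of the target.

\subsection{The contact form on families of curves}

Below $S$ denotes a smooth irreducible variety.

\begin{lemma}\label{lem-linear}
Let $\Phi\colon S\times\CC\to Y$ be a family of arcs of degree $\delta\le\frac12$ whose image meets $Y_\reg$. Then $\Phi^*\theta=\alpha_0+t\alpha_1$ for some $1$-forms $\alpha_0,\alpha_1$ on $S$. If $\delta<\frac12$, then $\alpha_1=0$. If $\delta=\frac12$, then $\alpha_1=h^*\theta$, where $h\colon S\to Y$ is the end.
\end{lemma}
\begin{proof}
Write $\delta=p/q$ in lowest terms, and $\Phi^*\theta=\sum_jt^j(\alpha_j+g_j\,\ud t)$. The map $\Psi(b,z)=z^p\cdot\Phi(b,z^{-q})$ extends to $S\times\CC$, with $\Psi(b,0)=h(b)$. Hence
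\[
 \Psi^*\theta=\sum_jz^{2p-qj}\bigl(\alpha_j-q\,g_jz^{-q-1}\ud z\bigr)
\]
is regular along $z=0$. As $2p\le q$, all the $g_j$ vanish, and so do the $\alpha_j$ with $j>2\delta$. For $\delta=\frac12$ restrict to $z=0$ and use compatibility with composition.
\end{proof}

Similarly, let $\Gamma\colon S\times\CC^2\to Y$ be a family of equivariant maps whose image meets $Y_\reg$. The form $\Gamma^*\theta$ has weight $2$ and vanishes on the Euler field of $\CC^2$. Therefore
\begin{equation}\label{eq-conic}
 \Gamma^*\theta=c\,(s\,\ud t-t\,\ud s)+s^2\alpha_0+st\,\alpha_1+t^2\alpha_2
\end{equation}
for a regular function $c$ and $1$-forms $\alpha_j$ on $S$. Apply this to a resolution of $\ccN$. We find that $\gamma^*\theta=c(\gamma)(s\,\ud t-t\,\ud s)$ for every $\gamma\in\ccN$, and that $c$ is a regular function of weight $(1,1)$ on the normalisation of $\ccN$. We call $\gamma$ a \emph{contact conic} if $c(\gamma)=0$.

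\begin{lemma}\label{lem-two}
Let $\Phi\colon S\times\CC\to Y$ be a morphism with $\Phi^*\theta=\sum t^j\alpha_j$ for $1$-forms $\alpha_j$ on $S$.
\begin{enumerate}
\item\label{it-contr} If $\Phi$ contracts $S\times\{0\}$ to a smooth point, then $\alpha_0=\alpha_1=0$.
\item\label{it-ker} If $\alpha_j=0$ for all $j>0$, then $\partial_t$ lies in the kernel of $\Phi^*\omega$. If $\Phi$ is also dominant, it does not depend on $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along $t=0$ we have $\Phi^*\omega=\ud\alpha_0+\ud t\wedge\alpha_1$. In \ref{it-contr} the differential of $\Phi$ kills $TS$ there, which gives both vanishings. In \ref{it-ker} we have $\Phi^*\omega=\ud\alpha_0$. If $\Phi$ is dominant, then at a general point $\partial_t\Phi$ is orthogonal to all of $TY$, hence zero.
\end{proof}

Part \ref{it-contr} is the familiar reason why the lines through a point of a contact manifold sweep out a Legendrian variety \cite{Keb01}.

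\subsection{Regularity}

Let $Y^\circ$ be the set of points of $Y_\reg\setminus0$ which lie on no arc of degree less than $\frac12$. Let $X^\circ$ be the set of smooth points of $X$ in its image. Arcs of degree less than $\frac12$ form finitely many families, and none of these dominates $Y$, by Lemmas~\ref{lem-linear} and~\ref{lem-two}\ref{it-ker}. So $X^\circ$ contains a dense open set. For a contact Fano variety $X^\circ=X_\reg$ by Lemma~\ref{lem-arc}. Put
\[
 \hat D^+=\hat D\cup\ev(\{c=0\}).
\]

\begin{prop}\label{prop-regular}
If $x\in Y^\circ$ and $y\in Y$ is general, then $(x,y)\notin\hat D^+$.
\end{prop}
\begin{proof}
Suppose $(x,y)\in\hat D$ for general $y$. Both points are in $Y^\circ$, so the two arcs of Lemma~\ref{lem-break} have degree $\frac12$ and a common end. Hence there are two families $\Phi_1,\Phi_2\colon S\times\CC\to Y$ of such arcs with a common end $h\colon S\to Y$, where $\Phi_1(\cdot,0)=x$ and $\Phi_2(\cdot,0)$ is dominant. Note that $h(S)$ may lie in the singular locus.

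Lemmas~\ref{lem-linear} and~\ref{lem-two}\ref{it-contr}, applied to $\Phi_1$, give $h^*\theta=0$. By Lemma~\ref{lem-linear} again, $\Phi_2^*\theta$ is pulled back from $S$. So $\Phi_2$ does not depend on $t$, by Lemma~\ref{lem-two}\ref{it-ker}. But arcs are non-constant.

Next suppose there is a family $\Gamma$ of contact conics with $\Gamma(\cdot,1,0)=x$ and $\Gamma(\cdot,0,1)$ dominant. Set $s=1$ in \eqref{eq-conic}. Lemma~\ref{lem-two}\ref{it-contr} gives $\alpha_0=\alpha_1=0$. Now set $t=1$. Lemma~\ref{lem-two}\ref{it-ker} shows that $\Gamma(\cdot,s,1)$ does not depend on $s$. By \eqref{eq-coeff} this forces $x=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The set $D$ has pure codimension $1$ by Proposition~\ref{prop-pure} and is non-empty by Theorem~\ref{thm-empty}. Parts \ref{it-reg} and \ref{it-B} follow from Lemma~\ref{lem-dual} and Proposition~\ref{prop-regular}. Part \ref{it-sym} is Proposition~\ref{prop-sym}. Part \ref{it-deg} follows from Lemma~\ref{lem-break} and Proposition~\ref{prop-degree}.

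In \ref{it-adj} the cone $Y\subset\gotg$ is the closure of the minimal nilpotent orbit. The twistor conics are $s^2\mathbf e-st\,\mathbf h-t^2\mathbf f$, where $(\mathbf e,\mathbf h,\mathbf f)$ is conjugate to the $\mathfrak{sl}_2$-triple of the highest root; see \cite[\S2.3]{Fu}. Normalise the Killing form $\kappa$ by $\kappa(\mathbf e,\mathbf f)=1$. A general member of $\ccN$ is then
\begin{equation}\label{eq-adjoint}
 \gamma(s,t)=s^2x+st\,\frac{[x,y]}{\sqrt{-\kappa(x,y)}}+t^2y .
\end{equation}
So $d=1$. Outside type $C$ the divisor $\{\kappa=0\}$ is reduced, and the bracket does not vanish identically on any of its components. Along each of them $\lambda_1=\lambda_2=\frac12$, so $\mu=1$. There are no other broken divisors. Thus $\kappa$ is an equation of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-orbifold}]
By Proposition~\ref{prop-regular} the function $c$ is not identically zero, so $\{c=0\}$ has pure codimension $1$ in $\ccN$. As $\ev$ is finite outside $\hat D$, the set $\hat D^+$ is closed and of pure codimension $1$. It is $T$-invariant and symmetric.

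For $\gamma\in\ccN$ the map $(s,t)\mapsto\gamma(s+t,0)$ lies in the closure of the $GL_2$-orbit of $\gamma$, and it has $c=0$. Hence $\hat D^+$ contains the diagonal.

Pass to $X\times X$ and discard the components of the form $E\times X$ or $X\times E$. Let $D^+$ be what remains. It still contains the diagonal. Each of its components dominates both factors, so a general pair in it lifts to $Y^\circ\times Y^\circ$. The first claim now follows from Lemma~\ref{lem-break}. Regularity and duality follow from Proposition~\ref{prop-regular} and Lemma~\ref{lem-dual}.

Suppose that $\psi$ contracts a complete curve $C\subset X^\circ$. Then $D^+_x$ is the same for all $x\in C$. By Proposition~\ref{prop-regular} no discarded divisor $E$ meets $C$. Let $\hat C\subset Y\setminus0$ be the preimage of $C$. For general $y$ the set $\hat C\times\{y\}$ is therefore disjoint from $\hat D^+$.

The norm of $c$ from $\CC(\ccN)$ to $\CC(Y\times Y)$ is regular and invertible outside $\hat D^+$, and it is homogeneous of positive degree in $x$. So a power of it trivialises an ample line bundle on $C$, which is absurd.
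\end{proof}

\section{Examples}\label{sec-examples}

\begin{example}\label{ex-join}
Let $Y=Y_1\times Y_2$, where the $Y_i$ are closures of minimal nilpotent orbits not of type $C$, with Killing forms $\kappa_i$. Then $X$ is the join of two adjoint varieties $X_1$ and $X_2$. It is a contact Fano variety with singular locus $X_1\sqcup X_2$. Take $\ccN=\ccN_1\times\ccN_2$. By \eqref{eq-adjoint} the double cover $W$ is obtained by extracting $\sqrt{\kappa_1/\kappa_2}$, and $D$ has the equation
\[
 \kappa_1(x_1,y_1)^2\,\kappa_2(x_2,y_2)^2 .
\]
Thus $\psi$ is the projection $X\dashrightarrow X_1\times X_2$ followed by an embedding. It is indeterminate at every singular point of $X$, so the regularity statement for contact Fano varieties in Theorem~\ref{thm-main}\ref{it-reg} cannot be improved.
\end{example}

\begin{example}
Let $X$ be a Fano manifold of dimension $2n+1$ with $\Pic X=\ZZ L$ and $-K_X=(n+1)L$. Suppose two general points lie on an irreducible conic. This conic is very free of anticanonical degree $2n+2$, hence a quasi-line, and Theorem~\ref{thm-main} applies. Smooth cubic threefolds and smooth intersections of two quadrics in $\PP^5$ are examples, and neither has a contact structure.

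If the lines through $x$ sweep out a set of dimension $n$, then the free lines meeting this set sweep out a set of dimension at most $2n$. All lines through a general point are free, so $D_x\neq X$. If this holds for every $x$, then $\phi$ and $\psi$ are finite morphisms, exactly as in \cite{Buc}.
\end{example}

\begin{example}
Both signs occur in Theorem~\ref{thm-orbifold}. For $Y=\CC^{2n+2}$ the function $c$ is a multiple of $\omega(x,y)$, so the form is skew-symmetric. For an adjoint variety not of type $C$ the function $c^2$ is a multiple of $\kappa$, so $D^+=D$ and the form is symmetric.
\end{example}

\end{document}
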